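\documentclass[10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[small]{titlesec}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{higman}{Higman's Lemma~\cite{Higman}}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\nrhd}{\ntriangleright}
\DeclareMathOperator{\Free}{Free}

\titleformat{\section}{\large\sc}{\thesection.}{1em}{}
\title{\sc Three Forbidden Subgraphs Separate Well-Quasi-Order from Labelled Well-Quasi-Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brignall, Engen, and Vatter disproved a conjecture of Korpelainen, Lozin, and Razgon by presenting a class of graphs, with a list of $14$ forbidden induced subgraphs, that is well-quasi-ordered but not labelled well-quasi-ordered. We determine the least number of forbidden induced subgraphs that such a class can have. The $(K_3,\,2P_3,\,K_{1,3}+P_2)$-free graphs are well-quasi-ordered but not $2$-well-quasi-ordered, while every well-quasi-ordered class with at most two forbidden induced subgraphs is labelled well-quasi-ordered. More precisely, there is a counterexample with exactly $k$ minimal forbidden induced subgraphs if and only if $k\ge 3$.
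\end{abstract}

\section{Well-Quasi-Order, Labels, and Forbidden Subgraphs}

By a \emph{class} we mean a set of finite graphs that is closed under isomorphism and under the deletion of vertices. One graph \emph{contains} another if it has an induced subgraph isomorphic to it, and $\Free(H_1,\dots,H_k)$ is the class of graphs containing none of $H_1,\dots,H_k$. Every class is determined by its minimal forbidden induced subgraphs, and it is \emph{finitely defined} if there are finitely many of these. We write $G+H$ for a disjoint union, $rG$ for $r$ disjoint copies of $G$, and $P_n$ for the path on $n$ vertices.

A quasi-order is a \emph{well-quasi-order} (\emph{wqo}) if every infinite sequence has a term that lies below some later term. A class is wqo if it is wqo under containment, or equivalently, if it has no infinite antichain. Now let the vertices carry labels from a quasi-order $Q$, and require embeddings to send each vertex to one whose label is at least as large. A class is \emph{labelled well-quasi-ordered} (\emph{lwqo}) if its $Q$-labelled members are wqo whenever $Q$ is. It is \emph{$2$-wqo} if this holds when $Q$ consists of two incomparable labels. Pouzet~\cite{Pouzet} showed that $2$-wqo classes are finitely defined, and the following converse was proposed.

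\begin{conjecture}[Korpelainen, Lozin, and Razgon~\cite{KLR}]\label{conj}
Every finitely defined wqo class is lwqo.
\end{conjecture}

Brignall, Engen, and Vatter~\cite{BEV} refuted Conjecture~\ref{conj}. Their class consists of the permutation graphs arising from Murphy's widdershins spiral~\cite{Murphy}. It is wqo but not $2$-wqo, and they describe it by $14$ forbidden induced subgraphs with up to eight vertices.\footnote{The last graph on their list, $X_{160}$, appears to be included in error, as it is induced by the vertices $u_i,v_i$ with $i\in\{1,2,4,5\}$ of their graph $W_5$. We make no use of the list.} More recently, Duron, M\"ahlmann, and Toru\'nczyk~\cite{DMT} proved that $2$-wqo classes have bounded clique-width. Together with work of Dumas and Lopez~\cite{DL}, this shows that $2$-wqo and lwqo are the same property. The widdershins class has since served to answer a question raised in that work~\cite{Brignall}.

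The conjecture has fared better when few graphs are forbidden. It holds for one forbidden graph, by results of Damaschke~\cite{Damaschke} and Atminas and Lozin~\cite{AL}. For two, Dabrowski, Lozin, and Paulusma~\cite{DLP} observed that all known results agree with it, but their classification leaves six cases open. We locate the point at which the conjecture fails.

\begin{theorem}\label{thm-three}
The class $\T=\Free(K_3,\,2P_3,\,K_{1,3}+P_2)$ is wqo but not $2$-wqo.
\end{theorem}

\begin{theorem}\label{thm-two}
For all graphs $H_1$ and $H_2$, if $\Free(H_1,H_2)$ is wqo then it is lwqo.
\end{theorem}

\begin{corollary}\label{cor-all}
There is a class with exactly $k$ minimal forbidden induced subgraphs that is wqo but not lwqo if and only if $k\ge 3$.
\end{corollary}

Theorem~\ref{thm-three} is proved in Sections~\ref{sec-tools}--\ref{sec-three}, using only Higman's Lemma and no computation. The labelled antichain is a bipartite form of the one in~\cite{BEV}. The new work lies in showing that three forbidden graphs force everything else in the class to be well behaved. Theorem~\ref{thm-two} is proved in Sections~\ref{sec-coils} and~\ref{sec-two}, and relies on the classification in~\cite{DLP}, known clique-width bounds, and a theorem from~\cite{DL}.

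Our forbidden graphs have at most six vertices. We do not know whether this is also best possible: can Conjecture~\ref{conj} fail for a class whose minimal forbidden induced subgraphs have at most five vertices?

\section{Concatenations and Flips}\label{sec-tools}

Given words $v$ and $w$ over a quasi-order, write $v\le w$ if $w$ has a subsequence of the same length as $v$ that dominates $v$ letter by letter.

\begin{higman}
The finite words over a wqo are wqo.
\end{higman}

Finite unions and finite products of wqos are wqo, so graphs of bounded order form an lwqo class.

We call $G$ a \emph{$k$-concatenation} of members of a class $\D$ if there are a partition of $V(G)$ into a sequence of parts, each inducing a member of $\D$, a colouring $c\colon V(G)\to[k]$, and a binary relation $\rhd$ on $[k]$ with the following property: whenever $u$ lies in an earlier part than $v$, the two are adjacent if and only if $c(u)\rhd c(v)$. The next observation is standard; compare the slices of~\cite{DLP}.

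\begin{proposition}\label{prop-concat}
If $\D$ is lwqo, then for each $k$ the $k$-concatenations of members of $\D$ form an lwqo class.
\end{proposition}
\begin{proof}
There are finitely many relations $\rhd$, so we may fix one. Append to the label of each vertex its colour, with distinct colours incomparable. A labelled concatenation is then described by a word whose letters are labelled members of $\D$. These letters are wqo, and a comparison between two words gives an embedding between the graphs. The result follows from Higman's Lemma.
\end{proof}

A \emph{$k$-flip} of $H$ is obtained by colouring $V(H)$ with at most $k$ colours, choosing some pairs of (possibly equal) colours to be \emph{flipped}, and exchanging edges with non-edges between vertices whose colours form a flipped pair. A graph is \emph{$k$-tame} if it is a $k$-flip of a graph of maximum degree at most $k$.

\begin{proposition}\label{prop-tame}
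For each $k$, the $k$-tame members of $\Free(K_3,2P_3)$ form an lwqo class.
\end{proposition}
\begin{proof}
Let $G\in\Free(K_3,2P_3)$ be a $k$-flip of a graph $H$ of maximum degree at most $k$. Then $G$ is a $k$-concatenation whose parts are the components of $H$. By Proposition~\ref{prop-concat}, it suffices to bound the order of these components in terms of $k$.

A sufficiently large component contains a long induced path. In this path we can find three induced paths $a_ib_ic_i$ ($i=1,2,3$) that are disjoint, have no edges of $H$ between them, and have the same sequence of colours. As $\{a_1,a_2,a_3\}$ is not a triangle of $G$, the colour of the $a_i$ is not flipped with itself. The same applies to the $b_i$ and the $c_i$.

In $G$, the vertex $b_1$ is adjacent to exactly one of $a_1$ and $a_2$, and $b_2$ is adjacent to exactly the other. This is also true with $c_1,c_2$ in place of $a_1,a_2$. If the colours of the $a_i$ and the $c_i$ form a flipped pair, then $b_1$ lies in a triangle of $G$. If they do not, then $\{a_1,a_2,b_1,b_2,c_1,c_2\}$ induces $2P_3$ in $G$. Both outcomes are forbidden.
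\end{proof}

In the terminology of Korpelainen and Lozin~\cite{KL}, this proof shows that the graphs in question have bounded uniformicity.

\section{Bipartite Spirals}\label{sec-spirals}

A \emph{bigraph} is a bipartite graph with a specified ordered bipartition $(A,B)$, and embeddings of bigraphs must preserve each side. We view a bigraph as a directed graph: for $a\in A$ and $b\in B$, we write $a\to b$ if the two are adjacent and $b\to a$ if they are not. Thus every two vertices on opposite sides are joined by exactly one arc.

For $x$ and $y$ on the same side, let $d(x,y)$ be the number of vertices $z$ with $x\to z\to y$. The numbers $d(x,y)$ and $d(y,x)$ are, in some order, $|N(x)\setminus N(y)|$ and $|N(y)\setminus N(x)|$. Since $2P_3$ and $K_{1,3}+P_2$ are forbidden, every bigraph in $\T$ satisfies
\begin{equation}\label{eq-star}
d(x,y)\ge1\ \text{ and }\ d(y,x)\ge 1\quad\Longrightarrow\quad d(x,y)+d(y,x)\le 3.\tag{$*$}
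\end{equation}

A \emph{spiral} is a bigraph whose vertices can be listed as $x_1,\dots,x_n$, alternating between the sides, so that $x_i\to x_{i+1}$ for all $i<n$, and $x_j\to x_i$ whenever $j-i$ is odd and at least $3$. Every shortest directed path in a bigraph induces a spiral. The widdershins graph $W_k$ of~\cite{BEV} becomes a spiral when the edges of its clique are deleted.

Let $S_n$ be the spiral on $n$ vertices with $x_1\in B$. It has \emph{short} edges $x_ix_{i+1}$ for $i$ even, and \emph{long} edges $x_ix_j$ for $i$ odd, $j$ even, and $j\ge i+3$.

\begin{proposition}\label{prop-in}
Every $S_n$ lies in $\T$, and none contains $3P_2$.
\end{proposition}
\begin{proof}
Given an edge, consider the graph induced by the other vertices that are adjacent to neither of its ends.

For a short edge $x_ix_{i+1}$, these vertices have odd index $i-1$ or at least $i+3$, or even index $i+2$ or at most $i-2$. The only edges among them are those of the path $x_{i-2}x_{i-1}x_{i+2}x_{i+3}$, as far as these vertices exist.

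For a long edge $x_ix_j$, they have odd index $j-1$ or at least $j+3$, or even index $i+1$ or at most $i-3$. The only possible edge among them is $x_{i+1}x_{j-1}$.

In neither case do we find $K_{1,3}$ or $2P_2$, so $S_n$ contains neither $K_{1,3}+P_2$ nor $3P_2$. In a copy of $2P_3$ every edge would have to be short, but short edges are pairwise disjoint. Finally, $S_n$ is bipartite and so has no triangle.
\end{proof}

We now show that long spirals cannot be attached to anything else within a strongly connected bigraph.

\begin{proposition}\label{prop-long}
A strongly connected bigraph that satisfies \eqref{eq-star} and contains a spiral on $10$ vertices is itself a spiral.
\end{proposition}
\begin{proof}
Let $P$ be a longest spiral in the bigraph, with vertices $x_1,\dots,x_n$, so $n\ge10$. For $2\le i\le n-3$ we have
\[
x_i\to x_{i+1}\to x_{i+2},\qquad x_{i+2}\to x_{i-1}\to x_i,\qquad x_{i+2}\to x_{i+3}\to x_i.
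\]
By \eqref{eq-star}, no vertex outside $P$ distinguishes $x_i$ from $x_{i+2}$. Hence, for each $z\notin P$, the arcs between $z$ and $\{x_2,\dots,x_{n-1}\}$ either all leave $z$ or all enter $z$. Call $z$ \emph{high} in the first case and \emph{low} in the second.

We claim that any arcs between $z$ and $\{x_1,x_n\}$ have the same direction as the others. Reversing all arcs and the order of $P$ preserves our hypotheses, so we may assume that $z$ is high. If $x_1\to z$, then $x_4\to x_1\to z$, while $z\to x_j\to x_4$ for $j=3,7,9$. This contradicts \eqref{eq-star}. Given this, if $x_n\to z$ then $x_1,\dots,x_n,z$ is a longer spiral. The claim follows.

Suppose that some vertex lies outside $P$. By strong connectivity there is a directed walk that leaves $P$ and returns to it. Its first vertex outside $P$ is low and its last is high, so there is an arc $w\to z$ with $w$ low and $z$ high. Choose $i\in\{1,2\}$ so that $x_i$ is on the same side as $z$. Then $x_i\to w\to z$, while $z\to x_j\to x_i$ for $j=i+3,i+5,i+7$. This again contradicts \eqref{eq-star}.
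\end{proof}

\begin{proposition}\label{prop-short}
There is a constant $k$ such that every strongly connected bigraph that satisfies \eqref{eq-star} and contains no spiral on $10$ vertices is $k$-tame.
\end{proposition}
\begin{proof}
Shortest directed paths are spirals, so they have at most $8$ arcs. If $x\to z\to y$, then $d(y,x)\le2$ by \eqref{eq-star}. Moreover, $d(y,x)$ counts the out-neighbours of $y$ that are not out-neighbours of $x$, so $d$ satisfies the triangle inequality. It follows that $|N(x)\setminus N(y)|\le 8$ for all $x$ and $y$ on the same side.

Suppose first that one side has at most $136$ vertices. Give these vertices distinct colours, and colour the vertices of the other side by their neighbourhoods. This exhibits the graph as a flip of an edgeless graph with boundedly many colours. We may therefore assume that both sides have more than $136$ vertices.

Suppose that a vertex $x$ has neighbours $y_1,\dots,y_{17}$ and non-neighbours $y_1',\dots,y_{17}'$ on the opposite side. Each vertex on the side of $x$ misses at most $8$ of the $y_i$ and is adjacent to at most $8$ of the $y_i'$, so it lies in $N(y_i)\setminus N(y'_i)$ for some $i$. That side then has at most $17\cdot 8=136$ vertices, a contradiction.

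Thus each vertex has at most $16$ neighbours, or at most $16$ non-neighbours, on the opposite side. Degrees on one side differ by at most $8$, so the same alternative holds throughout each side. Counting edges shows that it is the same alternative for both sides. Hence the graph or its bipartite complement has maximum degree at most $16$.
\end{proof}

To assemble the pieces we use the decomposition of a bigraph into its strongly connected components, which is one step of the canonical decomposition of Fouquet, Giakoumakis, and Vanherpe~\cite{FGV}. It plays the role that the ring decomposition plays in~\cite{BEV}.

\begin{proposition}\label{prop-bip}
The bipartite members of $\T$ are wqo.
\end{proposition}
\begin{proof}
It suffices to prove this for bigraphs. By Propositions~\ref{prop-long} and~\ref{prop-short}, each strongly connected bigraph in $\T$ is a spiral or is $k$-tame, for a fixed $k$. The spirals form two chains, according to the side of their first vertex. The $k$-tame bigraphs in $\T$ are wqo by Proposition~\ref{prop-tame}, with sides recorded as labels. Therefore the strongly connected bigraphs in $\T$ are wqo.

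List the strongly connected components of an arbitrary bigraph in $\T$ so that all arcs between distinct components point forward. Every two vertices on opposite sides are joined by an arc, so this word determines the bigraph, and a comparison between two such words gives an embedding. Higman's Lemma completes the proof.
\end{proof}

\section{The Counterexample with Three Forbidden Subgraphs}\label{sec-three}

It remains to handle the graphs in $\T$ with an odd cycle. We use the familiar device of sorting vertices by their neighbours on a shortest such cycle, as in~\cite{DLRR}.

\begin{proposition}\label{prop-odd}
Every non-bipartite member of $\T$ is $256$-tame.
\end{proposition}
\begin{proof}
Let $C$ be a shortest odd cycle of $G\in\T$. It is induced, and it has length $5$ or $7$, because longer odd cycles contain $2P_3$. For $S\subseteq V(C)$, let $V_S$ be the set of vertices outside $C$ whose neighbourhood in $C$ is $S$. Our colour classes are the nonempty sets $V_S$ and the single vertices of $C$. Each vertex of $C$ is adjacent to all or none of each other colour class, so flips remove all the edges that meet $C$. Consider two nonempty, possibly equal, classes $V_S$ and $V_T$. As $G$ has no triangle, both $S$ and $T$ are independent.

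If $S\cap T\neq\emptyset$, then there are no edges between $V_S$ and $V_T$.

If some edge of $C$ is disjoint from $S\cup T$, then $G[V_S\cup V_T]$ does not contain $K_{1,3}$. Being triangle-free, it has maximum degree at most $2$.

In the remaining case, $S$ and $T$ are disjoint and $S\cup T$ meets every edge of $C$. No independent set meets every edge of an odd cycle, so $S$ and $T$ are both nonempty. If every vertex of $S$ were adjacent to every vertex of $T$, then $S\cup T$ would consist of at most three consecutive vertices of $C$ and would miss an edge. So there are non-adjacent vertices $s\in S$ and $t\in T$. If some $v\in V_S$ had three non-neighbours in $V_T$, then these three together with $t$, $v$, and $s$ would induce $K_{1,3}+P_2$. Thus each vertex of $V_S$ has at most two non-neighbours in $V_T$, and symmetrically.

Flipping the pairs in this last case as well, we obtain a graph of maximum degree at most $2\cdot 2^7$, using at most $7+2^7$ colours.
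\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-three}]
Propositions~\ref{prop-tame}, \ref{prop-bip}, and~\ref{prop-odd} show that $\T$ is wqo.

For even $n\ge 6$, label $x_1$ and $x_n$ in $S_n$ white and all other vertices black. These graphs lie in $\T$ by Proposition~\ref{prop-in}. Each is connected: $x_1$ is adjacent to $x_4,x_6,\dots,x_n$, the vertex $x_n$ is adjacent to $x_3$, and the short edges reach the remaining vertices. Each is also strongly connected, as $x_1\to\cdots\to x_n\to x_1$.

Consider a labelled embedding of the graph $S_n$ into $S_m$. By connectivity it either preserves or exchanges the two sides, so it preserves all arcs or reverses them all. Its image is therefore strongly connected and includes both white vertices. Hence the image includes a directed path from $x_1$ to $x_m$. No arc increases the index by more than one, so this path visits every vertex, and $n=m$. Thus these labelled graphs form an infinite antichain.
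\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-all} from Theorems~\ref{thm-three} and~\ref{thm-two}]
The class of all graphs is not wqo, and Theorem~\ref{thm-two} rules out $k=1$ and $k=2$. For $k\ge3$, forbid the three graphs defining $\T$ together with the $k-3$ graphs $jP_2+(2k-2j)P_1$ for $3\le j\le k-1$. The additional graphs lie in $\T$, are pairwise non-isomorphic, and all have order $2k>6$, so the $k$ graphs form an antichain. The resulting subclass of $\T$ is wqo. By Proposition~\ref{prop-in} it includes every $S_n$, so it is not $2$-wqo.
\end{proof}

\section{Coils and Twins}\label{sec-coils}

For Theorem~\ref{thm-two} we need to understand obstructions to lwqo more generally. Let $\rhd$ be a binary relation on a finite set $\Sigma$ of colours, and let $w=(c_i)$ be a word over $\Sigma$ indexed by an interval of $\Z$. Define a graph $X(w)$ on this interval by making $i<j$ adjacent if and only if exactly one of
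\[
c_i\rhd c_j\qquad\text{and}\qquad j=i+1
\]
holds. A word indexed by $\Z$ is \emph{uniformly recurrent} if each of its finite factors (blocks of consecutive letters) occurs in all of its sufficiently long factors. For such a word we call the infinite graph $X(w)$ a \emph{coil}, borrowing a name from Bevan, Brignall, and Ru\v{s}kuc~\cite{BBR}. A class \emph{includes} a coil if it includes all of its finite induced subgraphs.

\begin{theorem}[Dumas and Lopez~{\cite[Theorems 5 and 6]{DL}}]\label{thm-DL}
If a class of bounded clique-width is not lwqo, then it has a subset of bounded linear clique-width that is not $2$-wqo.
\end{theorem}

The next proposition is a variant of the characterisation by periodic antichains in~\cite{DL}. We derive the form we need, following Lopez~\cite{Lopez} in the use of Simon's factorisation forest theorem~\cite{Simon}. That theorem states that the nonempty words over a fixed finite monoid have factorisation trees of bounded height, whose leaves are the letters, and in which each internal node either has two children or has children whose products all equal the same idempotent.

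\begin{proposition}\label{prop-coil}
Every class of bounded clique-width that is not lwqo includes a coil.
\end{proposition}
\begin{proof}
Suppose that $\C$ includes no coil. By compactness, every infinite factor-closed set of finite words over a finite alphabet includes all factors of some uniformly recurrent word. Hence, for each $\Sigma$ and $\rhd$, the finite words $w$ with $X(w)\in\C$ have bounded length. By Theorem~\ref{thm-DL}, it suffices to show that any set of members of $\C$ of bounded linear clique-width is lwqo.

For such a set there is a $k$ with the following property (this is the description by linear NLC-width~\cite{GW}). Each graph has a vertex order $v_1,\dots,v_n$, and for each $i$ an element $p_i\in[k]$, a set $N_i\subseteq[k]$, and a map $f_i\colon[k]\to[k]$, such that for $i<j$,
\[
v_iv_j\text{ is an edge}\quad\Longleftrightarrow\quad f_{j-1}\circ\cdots\circ f_{i+1}(p_i)\in N_j.
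\]
Apply Simon's theorem to the words $f_1\cdots f_n$, and identify each node with its interval of vertices. Let $\D_h\subseteq\C$ be the class of graphs contained in nodes of height at most $h$. We prove by induction that each $\D_h$ is lwqo. The case $h=0$ is trivial.

Consider a node of height $h+1$ with children $B_1,\dots,B_m$. Colour $v_i\in B_s$ by the pair $c(v_i)=(p(v_i),N(v_i))$, where $p(v_i)$ is the image of $p_i$ under the maps of the later vertices of $B_s$, and in this proof $N(v_i)$ denotes the preimage of $N_i$ under the maps of the earlier vertices of $B_s$. For $s<t$, vertices $u\in B_s$ and $v\in B_t$ are adjacent if and only if $f(p(u))\in N(v)$, where $f$ is the composite of the maps in $B_{s+1},\dots,B_{t-1}$. Thus, adding the relative index of the child to each colour, a union of boundedly many consecutive children is a concatenation of members of $\D_h$ with boundedly many colours. Such unions are lwqo by Proposition~\ref{prop-concat}. This settles nodes with two children.

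Otherwise, every child has the same idempotent product $e$. Define $(p,N)\rhd(p',N')$ to mean $e(p)\in N'$. For distinct vertices $u$ and $v$ of the node, write $u\Rightarrow v$ if exactly one of ``$uv$ is an edge'' and ``$c(u)\rhd c(v)$'' holds. A shortest $\Rightarrow$-path with colour word $w$ induces $X(w)$. Such paths therefore have at most $L$ arcs, where $L$ depends only on $\C$ and $k$. Also, if $u\in B_s$, $v\in B_t$, and $u\Rightarrow v$, then $t\le s+1$.

Let $R_s$ be the set of vertices reachable from $B_1\cup\cdots\cup B_s$ by $\Rightarrow$-paths of length zero or more, with $R_0=\emptyset$. Then $R_s\setminus R_{s-1}\subseteq B_s\cup\cdots\cup B_{s+L}$, so these differences induce members of a fixed lwqo class. No $\Rightarrow$-arc leaves $R_s$, so the node is a concatenation of these differences with respect to $c$ and $\rhd$. Proposition~\ref{prop-concat} completes the induction.
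\end{proof}

To \emph{blow up} a vertex is to replace it by a nonempty independent set of copies, each with the neighbourhood of the original. Two vertices with equal neighbourhoods are \emph{false twins}. A set $J\subseteq\Z$ has \emph{bounded gaps} if, for some $\gamma$, it meets every interval of $\gamma$ integers. The next result says that blow-ups can take the place of labels in a coil.

\begin{proposition}\label{prop-twins}
Let $X$ be a coil and let $J\subseteq\Z$ have bounded gaps. If $\C$ includes every graph obtained from a finite induced subgraph of $X$ by blowing up vertices of $J$, then $\C$ is not wqo.
\end{proposition}
\begin{proof}
First label each vertex in a finite interval of $X$ by its colour and by whether it is first, last, or neither. A labelled embedding $\varphi$ between two such intervals satisfies $\varphi(i+1)\le\varphi(i)+1$, since otherwise it would change the adjacency of $i$ and $i+1$. It sends first to first and last to last, so the intervals have equal length. Thus no lwqo class includes $X$.

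A \emph{run} of a finite set $U\subseteq \Z$ is a maximal interval in $U$. Let $\LL_r$ be the class of all blow-ups of graphs $X[U]$ in which every run of $U$ has at most $r$ elements. A blown-up run is an $r$-concatenation of single vertices, and a member of $\LL_r$ is a $|\Sigma|$-concatenation of blown-up runs. So $\LL_r$ is lwqo by Proposition~\ref{prop-concat}, and some interval of $X$ induces a graph outside $\LL_r$. By uniform recurrence, there is a number $g(r)$ such that
\begin{equation}\label{eq-g}
\text{no interval of at least $g(r)$ integers induces a member of $\LL_r$.}\tag{$\dagger$}
\end{equation}

For each $r\ge1$, choose a set $J_r\subseteq J$, unbounded in both directions, whose successive elements differ by more than $r$ and by at most $r+\gamma$. Put $m_r=g(r+\gamma)$ and $\ell_r=g(2m_r)$, and let $I_r$ be an interval of $\ell_r$ integers. Form $G_r\in\C$ from $X[I_r]$ by blowing up each vertex of $J_r\cap I_r$ to $3\ell_r$ copies. We claim that $G_s$ does not contain $G_r$ when $s\ge\ell_r$. A sufficiently sparse subsequence of $(G_r)$ then shows that $\C$ is not wqo.

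Suppose that $G_r$ embeds in $G_s$. Composing with the projection of $G_s$ onto $I_s$ assigns an integer \emph{position} to every vertex of $G_r$. For each $i\in I_r$ we choose one copy of $i$ in $G_r$ and call its position $\varphi(i)$. There is only one choice if $i\notin J_r$. If $i\in J_r$ has a copy with position in $J_s$, choose such a copy. Treat the remaining elements of $J_r\cap I_r$ last, one at a time. The copies of such an $i$ have $3\ell_r$ distinct positions, so we can choose $\varphi(i)$ at distance at least $2$ from all previously chosen values. With $U=\varphi(I_r)$, it follows that for every $i\in J_r\cap I_r$, either $\varphi(i)\in J_s$ or $\{\varphi(i)\}$ is a run of $U$.

The chosen copies show that $X[I_r]$ is isomorphic to a blow-up of $X[U]$. By \eqref{eq-g}, some run of $U$ has more than $2m_r$ elements. As $|U|\le\ell_r\le s$, this run meets $J_s$ at most once, so it includes an interval $R$ of $m_r$ integers disjoint from $J_s$. Every element of $R$ has the form $\varphi(i)$ with $i\notin J_r$. Hence $X[R]$ is contained in $X[I_r\setminus J_r]$, which belongs to $\LL_{r+\gamma}$. This contradicts \eqref{eq-g}.
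\end{proof}

A copy of a graph without false twins uses at most one vertex from each blown-up set. Taking $J=\Z$, we obtain the following.

\begin{corollary}\label{cor-twins}
Let $\C$ be a class of bounded clique-width whose minimal forbidden induced subgraphs have no false twins. If $\C$ is wqo, then it is lwqo.
\end{corollary}

\section{Two Forbidden Subgraphs Do Not Suffice}\label{sec-two}

The \emph{diamond} is $K_4$ with one edge removed, and the \emph{gem} is $P_4$ with an additional vertex adjacent to all four of its vertices. The following statement combines the work of many authors. It is taken from the summary in~\cite{DLP}; see also the survey~\cite[Section 6]{DJP}.

\begin{theorem}[see Dabrowski, Lozin, and Paulusma~\cite{DLP}]\label{thm-known}
The class $\Free(H_1,H_2)$ either is lwqo or fails to be wqo, except possibly when, up to interchanging the two graphs and complementing both,
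\begin{itemize}
\item $H_1$ is the diamond and $H_2\in\{P_1+2P_2,\ P_1+P_4\}$, or
\item $H_1$ is the gem and $H_2\in\{P_1+P_4,\ 2P_2,\ P_5,\ P_2+P_3\}$.
\end{itemize}
\end{theorem}

Both wqo and lwqo are unaffected by complementation, so only these six classes concern us. Clique-width is bounded in $\Free(\text{gem},P_1+P_4)$ and $\Free(\text{gem},P_5)$ by results of Brandst\"adt, Le, and Mosca~\cite{BLM1,BLM2}, and in $\Free(\text{diamond},P_1+2P_2)$ by a result of Dabrowski, Dross, and Paulusma~\cite{DDP}. By inclusion, it is bounded in each of the six classes other than $\Free(\text{gem},P_2+P_3)$.

None of the gem, $P_1+P_4$, $2P_2$, and $P_5$ has false twins, so Corollary~\ref{cor-twins} settles three of the six cases. The diamond does have false twins, and we must find vertices that can safely be blown up.

\begin{proposition}\label{prop-diamond}
Let $X$ be a diamond-free coil that omits $P_1+P_4$ or $P_1+2P_2$. Then the set of vertices of $X$ that lie in no triangle has bounded gaps.
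\end{proposition}
\begin{proof}
Call colours $p$ and $q$ \emph{linked} if $p\rhd q$ or $q\rhd p$. We ignore colours that do not occur. Given a factor such as $abc$ of the colour word, choose occurrences of it numbered $0,1,2,\dots$ from left to right, with at least one position between any two, and write $a_i,b_i,c_i$ for the vertices of the $i$th occurrence. Adjacency between different occurrences is governed by $\rhd$. The letters of a factor need not be distinct colours.

\emph{No colour $p$ satisfies $p\rhd p$.} Suppose that $p\rhd p$ and that $q$ is linked with $p$. In a diamond-free graph, a vertex adjacent to two vertices of a clique is adjacent to all of them. Pairwise non-consecutive vertices of colour $p$ form a clique, and each vertex of colour $q$ is adjacent to all distant vertices of colour $p$ on at least one side. It is therefore adjacent to every other vertex of colour $p$. Consequently $p\rhd q$ and $q\rhd p$, and these colours never occur consecutively. Also $q\rhd q$, since two distant vertices of colour $q$ have a pair of adjacent common neighbours.

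Now suppose that $a\rhd a$, and take a factor $abc$. By the previous paragraph, $a$ and $b$ are not linked. If $a$ and $c$ were linked, then $c\rhd c$, so $b$ and $c$ would not be linked and $\{a_1,b_1,c_1,a_2\}$ would induce a diamond. Thus $a$ is linked with neither $b$ nor $c$. If $b\rhd b$, then $b$ and $c$ are not linked either. In each of the two cases we find both of the graphs in the statement, which is a contradiction:
\[
\begin{array}{c|cc}
 & P_1+P_4 & P_1+2P_2\\\hline
b\rhd b & \{b_2,b_1,a_1,a_3,c_4\} & \{a_1,a_2,b_3,b_4,c_5\}\\
b\nrhd b & \{b_1,a_1,a_2,b_2,b_3\} & \{b_0,b_1,c_1,a_2,a_3\}
\end{array}
\]
For the last entry, note that $c_1$ is adjacent to exactly one of $b_0$ and $b_1$.

\emph{Every triangle consists of three consecutive vertices.} Otherwise its first or last vertex is consecutive to neither of the other two. Replacing this vertex by two distant vertices of the same colour on the same side gives a diamond. Two consequences follow. There is no \emph{transitive triple} of colours, meaning one with $p\rhd q$, $q\rhd r$, and $p\rhd r$. Also, no two triangles share an edge, since they would induce a diamond or a $K_4$, and a $K_4$ has a triangle that is not consecutive.

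Whether $i$ lies in a triangle now depends only on the colours of $i-2,\dots,i+2$. By uniform recurrence, it suffices to find one vertex in no triangle. Suppose instead that every vertex lies in one.

\emph{The case in which $X$ omits $P_1+P_4$.} If $p\rhd q$ and $q\nrhd p$, then pairwise non-consecutive vertices of colours $q,p,q,p,q$, in this order, induce $P_1+P_4$. So $\rhd$ is symmetric. If $abc$ is the colour word of a triangle, then $a$ and $c$ are linked, while $b$ is linked with neither. Hence $\{b_1,a_1,c_2,b_2,b_3\}$ induces $P_1+P_4$, a contradiction.

\emph{The case in which $X$ omits $P_1+2P_2$.} The two colours of any factor $ab$ are linked, as otherwise $\{a_1,b_1,a_2,b_2,a_3\}$ induces $P_1+2P_2$. Take a triangle $\{i,i+1,i+2\}$. Since $i+3$ lies in a triangle, it is adjacent to $i+2$ or to $i+4$. Either way, there are four consecutive vertices of which the first two are adjacent and the last two are adjacent. Their colour word $abcd$ satisfies
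\[
a\nrhd b,\qquad b\rhd a,\qquad c\nrhd d,\qquad d\rhd c.
\]

Suppose that $b\nrhd c$, so that $c\rhd b$ and the middle two vertices are also adjacent. At least one of $abc$ and $bcd$, say $pqr$, does not give a triangle, and so $p\nrhd r$. Then $\{p_0,q_1,p_2,r_3,q_4\}$ induces $P_1+2P_2$.

Therefore $b\rhd c$. As there is no transitive triple, $a$ is not linked with $c$, and $b$ is not linked with $d$. If $c\rhd b$, then $\{a_0,b_1,c_1,b_2,c_2\}$ induces $P_1+2P_2$. If $c\nrhd b$, then $c_0$ has no neighbour in any later occurrence. It then forms $P_1+2P_2$ with $\{a_1,b_1,c_1,d_1\}$ when $a\nrhd d$, and with $\{a_1,b_2,c_3,d_4\}$ when $a\rhd d$. This final contradiction proves the proposition.
\end{proof}

In the sixth case we construct an antichain directly.

\begin{proposition}\label{prop-gem}
The class $\Free(\text{\rm gem},P_2+P_3)$ is not wqo.
\end{proposition}
\begin{proof}
Let $Y$ be the infinite graph consisting of a clique $M=\{m_i:i\in\Z\}$ and independent sets $S=\{s_i,s_i':i\in\Z\}$ and $T=\{t_i:i\in\Z\}$. Its other edges are
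\[
s_im_j,\ s_i'm_j,\ m_it_j\ \ (j>i),\qquad s_i't_j\ \ (j\ge i),\qquad s_it_j\ \ (j\ge i-1).
\]
Between any two of $M$, $S$, and $T$, the neighbourhoods are nested. Hence no union of two of these sets contains $2P_2$, and neither $M\cup S$ nor $M\cup T$ contains $P_4$.

The neighbourhood of a vertex of $S$ or $T$ lies in $M\cup T$ or $M\cup S$. The neighbourhood of $m_h$ is the join of $\{m_i,s_i,s_i':i<h\}$ and $\{m_j,t_j:j>h\}$. None of these contains $P_4$, so $Y$ is gem-free.

A copy of $2P_2$ must meet all of $M$, $S$, and $T$. Its vertices in $M$ lie on one edge, so the other edge is $st_j$ with $s\in\{s_i,s_i'\}$ and $j\ge i-1$. Any $m_h$ in the copy satisfies $j\le h\le i$. Every neighbour of such an $m_h$ in $S$ is adjacent to $t_j$, and every neighbour in $T$ is adjacent to $s$. So the copy has two vertices in $M$, which forces $j=i-1$ and $s=s_i$. The copies of $2P_2$ are therefore exactly the sets
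\[
Q_i=\{s_i,t_{i-1},m_{i-1},m_i\}.
\]
We have $Q_i\cap Q_{i+1}=\{m_i\}$, and all other pairs are disjoint. As $P_2+P_3$ has two copies of $2P_2$ that share three vertices, $Y$ does not contain it.

For $n\ge4$, let $Y_n$ be induced by $Q_1\cup\cdots\cup Q_n\cup\{s_1',s_{n-2}'\}$. An embedding of $Y_n$ into $Y_{n'}$ sends $Q_1,\dots,Q_n$ to consecutive sets $Q_i$, possibly in reverse order. It therefore sends $m_1,\dots,m_{n-1}$ to consecutive vertices of $M$, in order or in reverse. In $Y$, the vertices that distinguish $m_i$ from $m_{i+1}$ are $s_i$, $s_i'$, and $t_{i+1}$. All three are present in $Y_n$ precisely when $i\in\{1,n-2\}$. These two pairs, which are $n-3$ steps apart, must be sent to the two such pairs of $Y_{n'}$. Hence $n=n'$, and the graphs $Y_n$ form an infinite antichain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-two}]
By Theorem~\ref{thm-known}, Corollary~\ref{cor-twins}, and Proposition~\ref{prop-gem}, it remains to consider $\C=\Free(\text{diamond},H)$ for $H\in\{P_1+P_4,\,P_1+2P_2\}$. Suppose that $\C$ is not lwqo. It has bounded clique-width, so it includes a coil $X$ by Proposition~\ref{prop-coil}. By Proposition~\ref{prop-diamond}, the set $J$ of vertices of $X$ lying in no triangle has bounded gaps.

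Blowing up vertices of $J$ cannot create $H$, which has no false twins. Nor can it create a diamond: two copies of one vertex would have to be the non-adjacent pair of the diamond, and the original vertex would then lie in a triangle. Proposition~\ref{prop-twins} now shows that $\C$ is not wqo.
\end{proof}

\end{document}
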